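\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Equality in Kouchnirenko's Theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
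Greuel and Nguyen proved that the Milnor number $\mu$ of a plane curve singularity is finite and equal to its Newton number $\mu_N$ exactly when the singularity is inner Newton non-degenerate (INND). We show that, in every characteristic, this equivalence holds in $n$ variables if and only if $n\le 4$. We also introduce a weaker condition on the faces of the Newton diagram, diagonal Newton non-degeneracy (DNND), and prove that it is equivalent to $\mu=\mu_N<\infty$ in every dimension and characteristic. This answers a question of Mondal. It also decides the conjecture, stated by Stevens, that partial non-degeneracy implies INND in characteristic zero: the conjecture is true for $n=4$ and false for all $n\ge5$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$, and $f=\sum c_\alpha x^\alpha$ lies in the maximal ideal $\m$ of $K[[x]]=K[[x_1,\ldots,x_n]]$. We write $j(f)$ for the ideal of its partial derivatives and $\mu(f)=\dim K[[x]]/j(f)$ for its {\em Milnor number}. For $A\subset\R^n_{\ge0}$ the convex hull of $A+\R^n_{\ge0}$ is the {\em Newton polyhedron} of $A$, and the union of its compact faces is the {\em Newton diagram} of $A$. For $A=\supp(f)$ they are denoted by $\Gamma_+(f)$ and $\Gamma(f)$. The series is {\em convenient} if $\Gamma(f)$ meets every axis.

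Put $[n]=\{1,\ldots,n\}$, $\one=(1,\ldots,1)$ and $|\alpha|=\sum\alpha_j$. Vectors are compared coordinatewise. For a vector $q$ let $I(q)=\{j\mid q_j\neq0\}$, and for a set $E$ let $I(E)=\bigcup_{\alpha\in E}I(\alpha)$. The coordinate subspaces belonging to $I\subset[n]$ are $\R^I$ and $K^I$. For $q\in K^n$ we put $H_q=\R^{I(q)}$.

A {\em $C$-polytope} $P$ is the Newton diagram of a finite subset of $\Q^n_{\ge0}\setminus\{0\}$ which meets every axis. If the subset lies in $\N^n$, we call $P$ a {\em lattice diagram}. We say that $P$ is {\em admissible} for $f$ if no point of $\supp(f)$ lies below $P$. For a face $\Delta$ let $f_\Delta=\sum_{\alpha\in\Delta}c_\alpha x^\alpha$, and call $\Delta$ {\em inner} if $I(\Delta)=[n]$.

The series $f$ is {\em Newton non-degenerate} (NND) if no $j(f_\Delta)$, with $\Delta$ a face of $\Gamma(f)$, has a zero in $(K^*)^n$. It is {\em inner Newton non-degenerate} (INND) {\em w.r.t.}\ an admissible $C$-polytope $P$ if $\Delta\cap H_q=\emptyset$ whenever $\Delta$ is an inner face of $P$ and $q$ is a zero of $j(f_\Delta)$. It is INND if this holds for some $P$. The second notion is due to Wall \cite{Wal99}, and the terminology to \cite{BGM12}.

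Let $\Gamma$ be a lattice diagram and $\Gamma_-$ the region between $\Gamma$ and the origin. The {\em Newton numbers} of $\Gamma$ and of $f$ are
$$\mu_N(\Gamma)=\sum_{I\subset[n]}(-1)^{n-|I|}\,|I|!\,\mathrm{vol}_{|I|}(\Gamma_-\cap\R^I),\qquad \mu_N(f)=\sup_m\mu_N(\Gamma_m),$$
where $\Gamma_m$ is the Newton diagram of $\supp(f)\cup\{me_1,\ldots,me_n\}$. If $f$ is convenient, then $\Gamma_m=\Gamma(f)$ for large $m$.

\begin{theorem}\cite{Kou76}
One has $\mu_N(f)\le\mu(f)$, with equality if $f$ is convenient and NND.
\end{theorem}

Wall \cite{Wal99}, for $K=\mathbb C$, and Boubakri, Greuel and Markwig \cite{BGM12}, in general, stated the equality for all INND series. Stevens \cite{Ste21} pointed out gaps in their arguments, and we shall not use this result. In two variables there is a converse.

\begin{theorem}\cite[Theorem 2.13]{GN12}\label{thmGN}
A series $f\in K[[x,y]]$ satisfies $\mu(f)=\mu_N(f)<\infty$ if and only if it is INND.
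\end{theorem}

For $p=0$ and any $n$, Mondal \cite{Mon21} characterized the equality by {\em partial non-degeneracy}, a condition on the initial forms of the partial derivatives of $f$. He also showed that this condition implies INND when $p=0$ and $n\le3$. Stevens \cite[\S1.4]{Ste21} conjectured the same for all $n$. For $p>0$ partial non-degeneracy does not imply the equality. Mondal \cite[Problem XI.31]{Mon18} asked for a necessary and sufficient condition in that case, and whether INND is necessary.

We answer these questions for all $n$ and $p$. In Section 2 we characterize $\mu=\mu_N<\infty$ by a condition of Wall's type on the faces (Theorem \ref{thmA}). In Section 3 we extend Theorem \ref{thmGN} to $n\le4$ (Theorem \ref{thmB}). In Section 4 we show that it fails for every $n\ge5$ over every $K$ (Theorem \ref{thmC}).

The Newton filtration and its Koszul complex, which we use throughout, go back to \cite{Kou76}. The deformation argument along arcs is that of Bernstein \cite{Ber75} and Mondal \cite{Mon21}. Further borrowed ideas are named where they occur.

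\section{Milnor number}
Our aim in this section is a criterion for $\mu(f)=\mu_N(f)<\infty$. It imposes Wall's condition only on some of the pairs $(\Delta,q)$. Let $C(\Delta)=\R_{\ge0}\Delta$ and $H_q^+=H_q\cap\R^n_{\ge0}$.

\begin{definition}
We call $f$ {\em diagonally Newton non-degenerate} (DNND) {\em w.r.t.}\ an admissible $C$-polytope $P$ if
$$C(\Delta)\cap(\one+H_q^+)\quad\text{is bounded}$$
for every face $\Delta$ of $P$ and every zero $q$ of $j(f_\Delta)$. We call $f$ DNND if this holds for some $P$.
\end{definition}

The displayed set is bounded exactly when it is empty or $\Delta\cap H_q=\emptyset$. It is empty if $\Delta$ is not inner. Hence INND implies DNND.

For a $C$-polytope $P$ we put
$$Q(P)=\{w\mid\langle w,\alpha\rangle\ge1\text{ on }P\}\subset\R^n_{>0},\qquad\Delta_w=\{\alpha\in P\mid\langle w,\alpha\rangle=1\}.$$
The faces of $P$ are the non-empty sets $\Delta_w$, and its facets correspond to the vertices of $Q(P)$. The face $\Delta_w$ is inner if and only if $w$ is a minimal element of $Q(P)$.

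Fix a lattice diagram $\Gamma$ and let $\phi(\beta)=\min_{w\in Q(\Gamma)}\langle w,\beta\rangle$. Then $\phi(\beta+\gamma)\ge\phi(\beta)+\phi(\gamma)$, with equality exactly when $\beta$ and $\gamma$ lie in a common cone $C(\Delta)$. Let $\cT$ be either the set of faces of $\Gamma$ or a {\em regular} lattice triangulation of $\Gamma$, that is, one whose cones are the cones over the faces of some $C$-polytope. Every lattice simplex contained in a face of $\Gamma$ belongs to such a triangulation: pull its vertices slightly towards the origin and then perturb generically. Unless stated otherwise, $\cT$ is the set of faces.

For a ring $S$ and an integer $N\ge1$, let $R$ be the $S$-algebra with basis $x^\beta$, $\beta\in\frac1N\N^n$. The product $x^\beta x^\gamma$ is $x^{\beta+\gamma}$ if $\beta$ and $\gamma$ lie in a common cone of $\cT$, and is zero otherwise. Let $R_I$ be the quotient of $R$ by the monomials with $\beta\notin\R^I$. Let $\cG^k$ be the span of the forms
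\begin{equation}\label{forms}
x^\beta\,\frac{dx_J}{x_J},\qquad |J|=k,\quad \beta_j>0\text{ for all }j\in J,
\end{equation}
graded by $\phi(\beta)$. We write $dx/x$ when $J=[n]$.

We need one fact from \cite[\S2]{Kou76}, which rests on \cite{Hoc72}: {\em if $S$ is a field, then $R$ is Cohen--Macaulay of dimension $n$.} Kouchnirenko treats $N=1$ and the faces of a lattice diagram. After a dilation, each of our rings is of this kind as an ungraded ring.

\begin{lemma}\label{lmacyc}
Let $S$ be a field or a polynomial ring over a field, and let $\omega=\sum\theta_j\,dx_j/x_j\in\cG^1$ have degree $1$. Assume that for every $I$ the zero set of the $\theta_j$, $j\in I$, in $\mathrm{Spec}\,R_I$ has dimension at most $\dim S$. Then $H^k(\cG^\bullet,\omega\wedge)=0$ for $k<n$.

If $S$ is a field and $N=1$, then $H^n$ has dimension $\mu_N(\Gamma)$. Its Hilbert series is
$$\Sp_\Gamma(t)=\sum_{J\subset[n]}(-t)^{n-|J|}\sum_{\beta\in\N^n,\ I(\beta)\supset J}t^{\phi(\beta)},$$
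which depends neither on $\omega$ nor on $\cT$.
\end{lemma}
\begin{proof}
For $T\subset I$ let $\cG_I(T)$ be the analogous complex over $R_I$ in which $\beta_j>0$ is required only for $j\in J\setminus T$. Then $\cG_I(I)$ is the Koszul complex of $|I|$ elements of a Cohen--Macaulay ring whose zero set has codimension $|I|$. So its cohomology lies in degree $|I|$. For $j\in T$ there is an exact sequence
$$0\to\cG_I^\bullet(T\setminus j)\to\cG_I^\bullet(T)\to\cG_{I\setminus j}^{\bullet-1}(T\setminus j)\to0.$$
By induction on $|I|$ and descending induction on $|T|$, the cohomology of every $\cG_I(T)$ lies in degree $|I|$.

Let $S$ be a field and $N=1$, and let $h(I,T)$ be the dimension of the top cohomology. The Hilbert series of $R_I$ gives $h(I,I)=|I|!\,\mathrm{vol}(\Gamma_-\cap\R^I)$. The exact sequences give $h(I,I)=\sum_{I'\subset I}h(I',\emptyset)$. Inverting, we get $h([n],\emptyset)=\mu_N(\Gamma)$. The Hilbert series is the graded Euler characteristic.
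\end{proof}

The scheme $\mathrm{Spec}\,R$ consists of the origin and one torus orbit of dimension $\dim E+1$ for each $E\in\cT$. So the assumption of the lemma holds for $\omega=dg$ if $g$ is NND with diagram $\Gamma$.

It also holds for the following generic forms. Let $\omega=\sum a_jdx_j$ be a $1$-form over a field $k$, and let $A\subset\N^n\setminus\{0\}$ be finite. With new variables $s=(s_{\alpha j})$ put
$$\omega_A=\omega+\sum_{\alpha\in A}\ \sum_{j\in I(\alpha)}s_{\alpha j}\,x^\alpha\frac{dx_j}{x_j}.$$
We say that a form {\em lies over} $\Gamma$ if all its exponents, written as in \eqref{forms}, have $\phi\ge1$. Suppose that $\omega_A$ lies over $\Gamma$ and that $A$ contains the vertices of $\cT$. Consider the part $\ini(\omega_A)$ of degree $1$. At a point of the orbit of $E$, the equations $\theta_j=0$ for $j\in I(E)$ are independent affine conditions on $s$, and $|I(E)|\ge\dim E+1$. So Lemma \ref{lmacyc} applies over $k[s]$. By base change its conclusions hold over $k[[s]]$ and over the fraction field $L$ of $k[[s]]$.

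Put $\mu(\omega)=\dim k[[x]]/\langle a_1,\ldots,a_n\rangle$, and compute $\mu(\omega_A)$ over $L$. Let $J_A\subset k[[s,x]]$ be the ideal of coefficients of $\omega_A$. Let $\Omega^k$ be the module of formal series in the forms \eqref{forms}, with the ordinary product. Its associated graded module for $\phi$ is $\cG^k$.

\begin{lemma}\label{lmgen}
\begin{itemize}
\item[(a)] One has $\mu(\omega_A)\le\mu(\omega)$. Moreover, $\mu(\omega_A)=\mu(\omega)<\infty$ if and only if $J_A$ contains a power of $\langle x\rangle$.
\item[(b)] Let $\omega_A$ lie over $\Gamma$ and let $A$ contain the vertices of $\Gamma$. Over $k[[s]]$ or $L$, and for any $N$, the initial part of every element of $\omega_A\wedge\Omega^{n-1}$ lies in $\ini(\omega_A)\wedge\cG^{n-1}$. Moreover, $\mu(\omega_A)=\mu_N(\Gamma)$.
\end{itemize}
In particular, $\mu_N(\Gamma)\le\mu(\omega)$ whenever $\omega$ lies over $\Gamma$.
\end{lemma}
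\begin{proof}
(a) If $J_A$ contains a power of $\langle x\rangle$, then $\mu(\omega)<\infty$. So we may assume $\mu(\omega)<\infty$. Then $M=k[[s,x]]/J_A$ is a complete intersection which is finite over $k[[s]]$, hence free of rank $\mu(\omega)$. For large $r$ the module $M/\langle x\rangle^rM$ has rank $\mu(\omega_A)$. The two ranks agree exactly when $\langle x\rangle^rM$ is torsion, that is, zero.

(b) Let $\eta=\omega_A\wedge\theta$ have order $\lambda$. If $\theta$ has order less than $\lambda-1$, its initial part is a cycle in $\cG^{n-1}$, hence equals $\ini(\omega_A)\wedge\xi$ for some $\xi$. Replacing $\theta$ by $\theta-\omega_A\wedge\xi$ raises the order. After finitely many steps $\theta$ has order $\lambda-1$, which proves the first claim. Over $L$ and for $N=1$, the graded module of $\Omega^n/\omega_A\wedge\Omega^{n-1}$ is therefore $H^n(\cG^\bullet)$. This has dimension $\mu_N(\Gamma)$.
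\end{proof}

\begin{lemma}\label{lmconv}
Let $\mu(f)<\infty$ and let $A$ be the set of vertices of $\Gamma_+(f)$. Let $B\subset\N^n$ be a finite set which meets every axis and has $|\beta|>\mu(f)+1$ for all $\beta\in B$. If $\Gamma$ is the Newton diagram of $A\cup B$, then
$$\mu_N(f)=\mu\big((df)_A\big)=\mu_N(\Gamma).$$
\end{lemma}
\begin{proof}
Since $\mu((df)_A)\le\mu(f)$, the ideal of coefficients of $(df)_A$ in $L[[x]]$ contains $\langle x\rangle^{\mu(f)}$. By Nakayama's lemma the terms coming from $B$ do not change this ideal. So $\mu((df)_A)=\mu((df)_{A\cup B})=\mu_N(\Gamma)$. This applies to $\Gamma_m$ for large $m$. For every $m$ the form $(df)_A$ lies over $\Gamma_m$, so $\mu_N(\Gamma_m)\le\mu((df)_A)$.
\end{proof}

The next proposition is the key to all necessity statements. It is important that $\gamma$ need not be integral.

\begin{proposition}\label{prodiv}
Let $\Gamma$ be an admissible lattice diagram with $\mu(f)=\mu_N(\Gamma)$.
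\begin{itemize}
\item[(a)] There is an $r$ such that $x^\gamma dx/x\in df_\Gamma\wedge\cG^{n-1}$ for all $N$ and all $\gamma\in\frac1N\N^n$ with $\gamma\ge\one$ and $|\gamma|\ge r$. If such a $\gamma$ lies in $C(\Delta)$, then, as ordinary polynomials with fractional exponents,
\begin{equation}\label{div}
x^\gamma=\sum_j b_j\,x_j\partial_jf_\Delta .
\end{equation}
Here every exponent $\beta$ of $b_j$ lies in $C(\Delta)\cap(\gamma+\Z^n)$ and has $\beta_k>0$ for all $k\ne j$.
\item[(b)] $f$ is DNND w.r.t.\ $\Gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Take $\omega=df$ and let $A$ be the set of vertices of $\Gamma$. By Lemma \ref{lmgen}, $J_A$ contains a power of $\langle x\rangle$. Hence for large $|\gamma|$ the form $x^{\lfloor\gamma\rfloor}dx/x$ lies in $\omega_A\wedge\Omega^{n-1}$. So does its multiple $x^\gamma dx/x$. Apply Lemma \ref{lmgen}(b) over $K[[s]]$ and put $s=0$. This gives the first claim. To get \eqref{div}, divide out the monomials outside $C(\Delta)$ and keep the exponents in $\gamma+\Z^n$.

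(b) Let $q$ be a zero of $j(f_\Delta)$, and suppose that $C(\Delta)\cap(\one+H_q^+)$ is unbounded. It then contains a rational point $\gamma$ with $|\gamma|\ge r$. For $k\notin I(q)$ we have $\gamma_k=1$, and every $b_jx_j$ in \eqref{div} is divisible by $x_k$. Divide \eqref{div} by $\prod_{k\notin I(q)}x_k$ and evaluate at $q$, choosing roots of its non-zero coordinates. The left side is non-zero and the right side is zero, a contradiction.
\end{proof}

An {\em arc} is a non-zero element $x(t)\in(tK[[t]])^n$.

\begin{lemma}\label{lmarc}
Let $f$ be DNND w.r.t.\ $P$. Let $x(t)$ be an arc with orders $\rho_j=\ord x_j(t)\in(0,\infty]$, and let $d=\min_{\alpha\in P}\langle\rho,\alpha\rangle$. Then there are a vector $w\le\rho$ and an index $j$ such that $w/d\in Q(P)$, the face $\Delta_{w/d}$ is inner, and
$$\ord\partial_jf(x(t))=d-w_j.$$
\end{lemma}
\begin{proof}
Choose $w$ to minimize $|w|$ subject to $w\in d\,Q(P)$ and $w\le\rho$. Put $\Delta=\Delta_{w/d}$ and $I=\{j\mid w_j=\rho_j\}$. By linear programming duality, $\one+\kappa\in C(\Delta)$ for some $\kappa\in\R^I_{\ge0}$. In particular $\Delta$ is inner. A point $\alpha\in P$ with $\langle\rho,\alpha\rangle=d$ lies in $\Delta\cap\R^I$. So $C(\Delta)\cap(\one+\R^I_{\ge0})$ is unbounded.

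Let $q_j$ be the leading coefficient of $x_j(t)$ for $j\in I$, and let $q_j=0$ otherwise. By DNND, $\partial_jf_\Delta(q)\ne0$ for some $j$. Now $\partial_jf(x(t))$ equals $\partial_jf_\Delta(q)\,t^{d-w_j}$ plus terms of higher order.
\end{proof}

\begin{theorem}\label{thmA}
For any $n$, any $p$ and any $f\in\m$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu(f)=\mu_N(f)<\infty$.
\item[(ii)] $f$ is DNND w.r.t.\ $\Gamma_m$ for all large $m$.
\item[(iii)] $f$ is DNND.
\item[(iv)] For every arc $x(t)$ there is an index $j$ with
$$\ord\partial_jf(x(t))=\min\{\ord x(t)^{\alpha-e_j}\mid\alpha\in\supp(f),\ \alpha_j>0\}<\infty.$$
\end{itemize}
In particular, every INND series satisfies {\rm(i)}, and a convenient series satisfies {\rm(i)} if and only if it is DNND w.r.t.\ $\Gamma(f)$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma \ref{lmconv} and Proposition \ref{prodiv}(b), and (ii)$\Rightarrow$(iii) is trivial.

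(iii)$\Rightarrow$(iv): Take $w$ and $j$ from Lemma \ref{lmarc}. Every monomial in the minimum has order at least $\langle w,\alpha-e_j\rangle\ge d-w_j$. On the other hand, $\ord\partial_jf(x(t))$ is never smaller than the minimum.

(iv)$\Rightarrow$(i): Take $\omega=df$ and let $A$ be the set of vertices of $\Gamma_+(f)$. Suppose that $J_A$ contains no power of $\langle x\rangle$. Then its zero set contains a formal curve $(s(t),x(t))$ with $s(0)=0$ and $x(t)$ an arc. For every $j$ we get
$$\partial_jf(x(t))=-\sum_{\alpha\in A,\ \alpha_j>0}s_{\alpha j}(t)\,x(t)^{\alpha-e_j},$$
which contradicts (iv). So Lemmas \ref{lmgen}(a) and \ref{lmconv} give (i).
\end{proof}

We call an index $j$ as in (iv) a {\em witness} for the arc. For $p=0$, condition (iv) is partial non-degeneracy, and (i)$\Leftrightarrow$(iv) is Mondal's theorem. For $p>0$, it is a variant of his condition in which the monomials with $p\mid\alpha_j$ are kept in the minimum.

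We end the section with an arithmetic consequence of the equality, needed in Section 3. The proof imitates the computation of the spectrum from the Newton filtration on the Brieskorn lattice (cf.\ \cite{Sai88}).

\begin{proposition}\label{prosp}
Let $p>0$, and let $\Gamma$ be an admissible lattice diagram with $\mu(f)=\mu_N(\Gamma)$. Then every exponent $\lambda$ occurring in $\Sp_\Gamma(t)$ lies in $\Z_{(p)}$.
\end{proposition}
\begin{proof}
Let $W$ be the ring of Witt vectors of $K$ and $F$ its fraction field. The lifts $g=\sum_{\alpha\in\Gamma}g_\alpha x^\alpha\in W[x]$ of $f_\Gamma$ are Zariski dense among the polynomials over $F$ supported on $\Gamma$. In characteristic zero a generic such polynomial is NND with diagram $\Gamma$ \cite[Th\'eor\`eme I]{Kou76}. Choose a lift $g$ with this property.

Form $\cG^\bullet$ over $W$ with $N=1$. The exterior derivative acts on it as a derivation of degree $0$. Let $\mathcal E^\bullet$ be the direct sum of the graded pieces with degree in $\lambda+\Z$, and put
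$$\nabla=d+dg\wedge,\qquad\mathcal B=\mathcal E^n/\nabla\mathcal E^{n-1}.$$
By Proposition \ref{prodiv}(a) and Nakayama's lemma, $dg\wedge$ maps onto $\cG^n$ in all large degrees. So $\mathcal B$ is a finitely generated $W$-module.

Next, $\mathcal B\otimes F\ne0$. Indeed, by Lemma \ref{lmacyc} there is an $\eta\in\cG^n\otimes F$ of degree $\lambda$ which is not in the image of $dg\wedge$. Suppose that $\eta=\nabla\theta$. If the top degree of $\theta$ exceeds $\lambda-1$, its top part is a cycle for $dg\wedge$, hence equals $dg\wedge\xi$. Replacing $\theta$ by $\theta-\nabla\xi$ lowers the top degree. We end with $\eta$ in the image of $dg\wedge$, a contradiction.

For a homogeneous form $\eta$ put $\Theta\eta=\deg(\eta)\,\eta+g\eta$. A direct computation gives $\Theta\nabla=\nabla\Theta$. The operator $\Theta-\lambda$ preserves $\mathcal E^\bullet$, so it acts on $\mathcal B$.

Let $\eta=x^\beta dx/x\in\mathcal E^n$, and let $\Delta=\Delta_w$, with $w$ rational, be the smallest face whose cone contains $\beta$. If $\iota$ is contraction with $\sum w_jx_j\partial_j$, then
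$$\Theta\eta-\nabla\iota\eta=\sum_{\alpha\notin\Delta}(1-\langle w,\alpha\rangle)\,g_\alpha x^\alpha\eta.$$
For each non-zero term on the right, the smallest face is strictly larger than $\Delta$. So $\Theta$ is nilpotent on $\mathcal B\otimes F$. Thus $-\lambda$ is an eigenvalue of an endomorphism of $\mathcal B$. It is therefore integral over $W$, and $\lambda\in\Z_{(p)}$.
\end{proof}

\section{Inner non-degeneracy}
We now compare DNND with INND, and prove the following.

\begin{theorem}\label{thmB}
Let $n\le4$ and let $p$ be arbitrary. Then $\mu(f)=\mu_N(f)<\infty$ if and only if $f$ is INND.
\end{theorem}

One direction is part of Theorem \ref{thmA}. For the other, assume from now on that $\mu(f)=\mu_N(f)<\infty$, at first with $n$ arbitrary.

Let $b$ bound $|\alpha|$ on the vertices of $\Gamma_+(f)$. Choose integers $m_n>\max(b,\mu(f)+1)$ and $m_k>(b+2)m_{k+1}$ for $k<n$. For $\emptyset\neq J\subset[n]$ we call $m_{|J|}\sum_{j\in J}e_j$ an {\em auxiliary point}. Let $\Gamma$ be the Newton diagram of $\supp(f)$ together with the auxiliary points, and put $Q=Q(\Gamma)$. By Lemma \ref{lmconv}, $\mu(f)=\mu_N(\Gamma)$. A vertex of $\Gamma$ with a coordinate equal to $1$ is not auxiliary, so it lies in $\supp(f)$.

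A {\em bad pair} $(\Delta,q)$ consists of an inner face $\Delta$ of $\Gamma$ and a zero $q$ of $j(f_\Delta)$ with $\Delta\cap H_q\ne\emptyset$. In that case $q$ is also a zero of $j(f_E)$, where $E=\Delta\cap H_q$. If there is no bad pair, $f$ is INND w.r.t.\ $\Gamma$.

\begin{lemma}\label{lmaux}
If $(\Delta,q)$ is bad, then $\Delta\cap H_q$ contains no auxiliary point.
\end{lemma}
\begin{proof}
Let $\Delta=\Delta_w$ with $w$ rational. Suppose that $\Delta\cap H_q$ contains the auxiliary point of $J$, and let $k=|J|$. Then $\sum_{i\in J}w_i=1/m_k$, and for $j\notin J$ we have
$$w_j\ge1/m_{k+1}-1/m_k>b/m_k.$$
A vertex of $\Gamma_+(f)$ in $\R^J$ would have weight at most $b/m_k<1$. Hence $f|_{K^J}=0$.

Consider an arc in $K^J$ with leading coefficients $q_i$ and orders proportional to $w_i$. It has a witness $j$, and necessarily $j\notin J$. So $g=\partial_jf|_{K^J}$ is non-zero, and its $w$-initial form $\ini_wg$ does not vanish at $q$.

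The polyhedron $\Gamma_+(f)$ has a vertex in $e_j+\R^J$, so $w_j\ge1-b/m_k>1/2$. Therefore every lattice point of $\Delta$ with $\alpha_j>0$ lies in $e_j+\R^J$. Since $\Delta$ is inner, it has such a vertex, and this vertex lies in $\supp(f)$. It follows that $\partial_jf_\Delta=\ini_wg$, which contradicts $\partial_jf_\Delta(q)=0$.
\end{proof}

The following corollary does not presuppose the equality. Its first step is close to \cite[Proposition XII.6]{Mon21}.

\begin{corollary}
For any $n$ and $p$, a NND series $f$ with $\mu(f)<\infty$ is INND and satisfies $\mu(f)=\mu_N(f)$.
\end{corollary}
\begin{proof}
We check Theorem \ref{thmA}(iv). Take an arc with non-zero coordinates $I$, orders $\rho$ and leading coefficients $q$. If $f|_{K^I}\ne0$, then NND provides a witness in $I$.

Otherwise at least $|I|$ of the series $g_j=\partial_jf|_{K^I}$, $j\notin I$, are non-zero, because $\mu(f)<\infty$. If there is no witness, all their initial forms $\ini_\rho g_j$ vanish at $q$. By Euler's identity for the primitive multiple of $\rho$, the differentials of these forms at $q$ lie in a hyperplane. So there is a linear relation among them with non-zero coefficients indexed by some $J\neq\emptyset$. Then $\sum_{j\in J}x_j\ini_\rho g_j$ has a critical point in the torus. This polynomial is $f_\Delta$ for a face of $\Gamma(f)$: take the weights $\varepsilon\rho$ on $I$, $1-\varepsilon\deg_\rho\ini_\rho g_j$ on $J$, and $2$ elsewhere. This contradicts NND.

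So $\mu(f)=\mu_N(f)$. For a bad pair, Lemma \ref{lmaux} shows that $E=\Delta\cap H_q$ is a face of $\Gamma(f)$, and $j(f_E)$ has a zero in the torus. Hence there is no bad pair.
\end{proof}

\begin{lemma}\label{lmlink}
Let $E$ be a face of $\Gamma$ such that $j(f_E)$ has a zero in the torus. Let $I=I(E)$, and let $\pi$ be the projection forgetting the coordinates in $I$. Let $\Delta$ be a face with $\Delta\cap\R^I=E$, and let $\tau$ be a face of the cone $\pi C(\Delta)$. Then for every rational $\gamma\in\tau$ with $\gamma\ge\one$ there is an $\alpha\in\supp(f_\Delta)$ such that
$$0\neq\pi\alpha\in\tau,\qquad\gamma-\pi\alpha\in\tau,\qquad\gamma-\pi\alpha\text{ has at most one zero coordinate.}$$
\end{lemma}
\begin{proof}
We have $\tau=\pi C(\Delta')$ for a face $\Delta'$ with $E\subset\Delta'\subset\Delta$. Lift $\gamma$ to a rational point of $C(\Delta')$ and add a large multiple of a rational point in the relative interior of $E$. Apply \eqref{div} to the result and to $\Delta'$. Substitute the given zero of $j(f_E)$ for the variables in $I$. The left side becomes a non-zero multiple of the monomial with exponent $\gamma$, and no $x_j\partial_jf_{\Delta'}$ retains a constant term. So $\gamma=\pi\beta+\pi\alpha$, where $\beta$ is an exponent of some $b_j$, $\alpha\in\supp(f_{\Delta'})$ and $\pi\alpha\ne0$.
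\end{proof}

\begin{proposition}\label{probad}
Let $(\Delta,q)$ be bad and $E=\Delta\cap H_q$. Then $|I(E)|\le n-3$. If $n=4$, then $p>0$ and $E=\{De_i\}$ with $p\mid D$. Moreover, there is then a $k\neq i$ such that $\alpha_k>0$ for all $\alpha\in\Delta\setminus E$.
\end{proposition}
\begin{proof}
Use Lemma \ref{lmlink} with $\sigma=\pi C(\Delta)$. Put $d=n-|I(E)|$ and $I'=I(q)\setminus I(E)$. We have $\sigma\cap\R^{I'}=\{0\}$. Since $f$ is DNND w.r.t.\ $\Gamma$ by Proposition \ref{prodiv}(b), we also have
\begin{equation}\label{miss}
\sigma\cap(\one+\R^{I'}_{\ge0})=\emptyset.
\end{equation}
As $\Delta$ is inner, $\sigma$ contains a strictly positive vector. So \eqref{miss} gives $d\ge2$.

No extremal ray $\tau$ of $\sigma$ is strictly positive. Otherwise Lemma \ref{lmlink}, applied to its primitive vector $\gamma$, would give $\gamma-\pi\alpha=0$, which has $d\ge2$ zero coordinates. If $d=2$, then $\sigma$ is therefore the whole quadrant, against \eqref{miss}. So $d\ge3$.

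Let $n=4$. Then $E=\{De_i\}$, and this point lies in $\supp(f)$ by Lemma \ref{lmaux}. Since $\partial_if_E(q)=0$, we get $p>0$ and $p\mid D$. Note that $\pi$ is injective on $\Delta$.

If $\dim\sigma=2$, put $\tau=\sigma$. If $\dim\sigma=3$, let $\tau$ be a facet whose inequality is violated by $\one$. In both cases $\tau$ lies in no coordinate plane, while each of its two rays does. After numbering the three coordinates suitably, there are two cases.

{\bf Case 1:} $\tau$ is spanned by $e_3$ and a primitive vector $(u,v,0)$ with $v\ge u>0$. Then $\sigma\subset\{u\gamma_2\ge v\gamma_1\}$. Apply Lemma \ref{lmlink} to $\gamma=(u,v,1)$. The only possibility is $\pi\alpha=e_3$.

We have $3\notin I'$ because $e_3\in\sigma$. We have $2\notin I'$ by \eqref{miss}, because $(1,v/u,1)\in\tau$. Also $\sigma$ contains no point $(l,0,1)$ with $l>0$. So exactly one monomial contributes to the value at $q$ of the derivative of $f_\Delta$ by the third of these variables. This value is then non-zero, a contradiction.

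{\bf Case 2:} $\tau$ is spanned by $(u,1,0)$ and $(v,0,1)$ with $u,v>0$. Suppose that $s=u+v\le1$. Apply Lemma \ref{lmlink} to $\gamma=(1,1/s,1/s)$. Then $\gamma-\pi\alpha\in\tau$ has first coordinate $0$, so it vanishes, which is impossible. Hence $u+v>1$, and therefore $\sigma\subset\{\gamma_1\ge u\gamma_2+v\gamma_3\}$. So the first coordinate is positive on $\sigma\setminus\{0\}$, as claimed.
\end{proof}

This proves Theorem \ref{thmB} for $n\le3$, and for $n=4$ and $p=0$. For the rest of the section let $n=4$ and $p>0$. We may assume $f\in\m^2$, since otherwise $f$ is INND w.r.t.\ the standard simplex. Bad pairs may now occur, and we shall remove them by modifying $\Gamma$.

Let $V_i=D_ie_i$ be the vertex of $\Gamma$ on the $i$-th axis. Let $a=(i,k)$ with $i\neq k$ and $p\mid D_i$. An {\em $a$-corner} is an inner face which contains $V_i$ and whose other points all have $\alpha_k>0$. We call $a$ a {\em corner pair} if an $a$-corner exists. By Proposition \ref{probad}, the face of every bad pair is a corner.

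When $a$ is fixed we write $x=x_i$, $z=x_k$, $V=V_i$ and $D=D_i$. The other two variables are $y_1,y_2$, and exponents are written $(\alpha_x,\alpha_z,\alpha_1,\alpha_2)$. The projection $\pi$ forgets $\alpha_x$. Lemma \ref{lmlink} applies to $E=\{V\}$.

The two shapes in part (b) of the next lemma are those of the $B_1$- and $B_2$-facets of \cite{ELT22}. Lattice points in the parallelepipeds of a triangulation are used in a similar way in \cite{LPS22}.

\begin{lemma}\label{lmshape}
\begin{itemize}
\item[(a)] No lattice point of a face containing $V$ has $\alpha_z\alpha_1\alpha_2>0$.
\item[(b)] Let $G$ be a facet which is an $a$-corner, and let $T_j$ be the set of its lattice points with $\alpha_j>0$, $j=1,2$. Then either some $T_j$ is a single point with $\alpha_j=1$, or $\alpha_1+\alpha_2=1$ on $T_1\cup T_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Sigma\ni V$ be a lattice simplex in a face of $\Gamma$, and let $\cT$ be a regular triangulation containing it. Take the generic form $\sum\theta_jdx_j/x_j$ supported on the vertices of $\cT$, and $N=1$. Then $H^n(\cG^\bullet)$ is spanned by the $x^\gamma$ with $\gamma\ge\one$, modulo the relations $x^\beta\theta_j$, where $\beta_l>0$ for all $l\ne j$. By Lemma \ref{lmacyc} and Proposition \ref{prosp}, it vanishes in every degree outside $\Z_{(p)}$.

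Let $\gamma=\sum\lambda_\alpha\alpha$, where $\alpha$ runs over the vertices of $\Sigma$ and $\lambda_\alpha\ge0$. Then $x^\gamma$ can occur in $x^\beta\theta_j$ only if $\beta=\gamma-\alpha$ for a vertex $\alpha$ of $\Sigma$ with $\lambda_\alpha\ge1$.

(a) Suppose that $B$ is such a point. Take $\Sigma$ with vertices $V,B$, and $\gamma=B+V/D$. Since $\gamma-B$ has three zero coordinates, $x^\gamma$ occurs in no relation. But its degree $1+1/D$ is not in $\Z_{(p)}$.

(b) The sets $T_1,T_2$ are non-empty, and disjoint by (a). Assume first that $D\ge3$. Let $\gamma'$ be a non-negative combination of the vertices of $\Sigma$ other than $V$, with $\pi\gamma'$ integral. There are two values $\lambda_V\in(0,1)$, differing by $1/D$, for which $\gamma=\gamma'+\lambda_VV$ is integral. For at least one of them $\phi(\gamma)\notin\Z_{(p)}$. We call such a $\gamma$ a {\em completion} of $\gamma'$.

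We claim that if $T_1$ is not collinear with $V$, then $\alpha_2=1$ on $T_2$. Suppose that $B,B'\in T_1$ are not collinear with $V$, and that $C\in T_2$ has $C_2\ge2$. Take $\Sigma$ with vertices $V,B,B',C$. The vectors $\pi B,\pi B'$ form a basis of the $(z,y_1)$-plane. So there are $\lambda,\lambda'\in[0,1)$ for which $\gamma'=C/C_2+\lambda B+\lambda'B'$ has $\pi\gamma'$ integral. Let $\gamma$ be a completion.

If $(\lambda,\lambda')\ne(0,0)$, then $\gamma\ge\one$ and $x^\gamma$ occurs in no relation. If $\lambda=\lambda'=0$, then $\gamma_1=0$. In that case the two monomials $x^{\gamma+B}$ and $x^{\gamma+B'}$ occur in only one relation, namely $x^\gamma\theta_{y_1}$. Either way $H^n$ is non-zero in a degree outside $\Z_{(p)}$. This proves the claim, and the same holds with the indices exchanged.

If $T_j$ is collinear with $V$ and $\alpha_j=1$ on $T_j$, then $T_j$ is a single point. So (b) follows from the claim, unless both sets are collinear with $V$ and there are $B\in T_1$, $C\in T_2$ with $B_1,C_2\ge2$. In this remaining case $G$, being three-dimensional, has a vertex $Z\ne V$ with $Z_1=Z_2=0$. Take $\Sigma$ with vertices $V,B,C,Z$. Choose $\lambda\in[0,1)$ so that $\gamma'=B/B_1+C/C_2+\lambda Z$ has $\pi\gamma'$ integral. A completion $\gamma$ satisfies $\gamma\ge\one$, and $x^\gamma$ occurs in no relation. This is again a contradiction.

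Now let $D=2$ and $G=\Delta_w$, so that $w_x=1/2$. The cones $\pi C(\Delta)$ with $\Delta\ni V$ cover the orthant, so one of them contains $\one$. Lemma \ref{lmlink} with $\gamma=\one$ gives a point $\alpha\in\supp(f)$ on a face through $V$ such that $\pi\alpha$ is a unit vector. As $f\in\m^2$, the monomial is $xy_1$, $xy_2$ or $xz$.

If it is $xy_j$, then $w_j>1/2$, because this point is not in $G$. So every point of $T_j$ has $\alpha_j=1$ and $\alpha_x=0$, and $T_j$ is a single point.

If it is $xz$, then $w_z\ge1/2$. So $T_1=\{(0,1,l_1,0)\}$ and $T_2=\{(0,1,0,l_2)\}$. If $l_1,l_2\ge2$, put $s=1/l_1+1/l_2\le1$. Then $(1,1/s,1/s)\in\pi C(G)$, and Lemma \ref{lmlink} gives a contradiction as in Case 2 of Proposition \ref{probad}.
\end{proof}

\begin{lemma}\label{lmnozero}
Let $G$ be a facet which is an $a$-corner, and let $\Delta\subset G$ be a face meeting both $T_1$ and $T_2$. Then $j(f_\Delta)$ has no zero with $xz\ne0$.
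\end{lemma}
\begin{proof}
If some $\Delta\cap T_j$ is a single point with $\alpha_j=1$, this point is a vertex, and $\partial f_\Delta/\partial y_j$ is a non-zero monomial in $x$ and $z$.

Otherwise Lemma \ref{lmshape} shows that $f_G=g_0+y_1g_1+y_2g_2$ with $g_l\in K[x,z]$. Each $T_j$ then spans an edge of $G$, which is contained in $\Delta$. It suffices to show that $g_1$ and $g_2$ have no common zero $q\in(K^*)^2$.

Both are weighted homogeneous for the same coprime weights. By Euler's identity, their differentials at a common zero $q$ are annihilated by a common non-zero vector. So $\lambda_1dg_1(q)+\lambda_2dg_2(q)=0$ for some $\lambda\ne0$. Then $(q,\lambda)$ is a zero of $j(y_1g_1+y_2g_2)$, and it forms a bad pair with the inner face $G\cap\{\alpha_1+\alpha_2=1\}$. The corresponding set $E$ contains an edge. This contradicts Proposition \ref{probad}.
\end{proof}

Some facet through $V$ is not an $a$-corner, since the cones $\pi C(G)$ cover the orthant. For a corner pair $a$, let $\zeta_a$ be the least value of $w_z$ among the facets $\Delta_w\ni V$ which are not $a$-corners.

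\begin{lemma}\label{lmzeta}
Let $a$ be a corner pair, $w\in Q$ and $V\in\Delta_w$.
\begin{itemize}
\item[(a)] If $w_z<\zeta_a$, then $\Delta_w$ lies in a facet which is an $a$-corner.
\item[(b)] If $\Delta_w$ is an $a$-corner, then $w_z<\zeta_a$.
\item[(c)] If $\Delta_w$ is inner and $w_z\le\zeta_a$, then $\Delta_w$ contains an $a$-corner.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The face of $Q$ dual to $\Delta_w$ has a vertex $w'$ with $w'_z\le w_z$.

(b) Suppose that $\Delta_{w'}\ni V$ is not an $a$-corner, is a facet, and has $w'_z\le w_z$. By Lemma \ref{lmshape}(a), $\Delta_w$ has a vertex with $\alpha_1>0=\alpha_2$. Since $w'_x=w_x$ and $\langle w',\alpha\rangle\ge1$, we get $w'_1\ge w_1$. Likewise $w'_2\ge w_2$. So every point of $\Delta_{w'}$ with $\alpha_z=0$ lies in $\Delta_w$. There is such a point different from $V$, a contradiction.

(c) By (b) there is a $w'\in Q$ with $V\in\Delta_{w'}$ and $w'_z<\zeta_a$. For $0<t<1$ choose a minimal element $w^t\le(1-t)w+tw'$ of $Q$. By (a), $\Delta_{w^t}$ is an $a$-corner. Since $w$ is minimal, $w^t\to w$ as $t\to0$. So $\Delta_{w^t}\subset\Delta_w$ for small $t$.
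\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $n=4$ and $p>0$]
Let $\varepsilon>0$ be small and rational. For each corner pair $a=(i,k)$ put $V'_a=(V_i+\varepsilon e_k)/(1+\varepsilon\zeta_a)$. Let $P$ be the Newton diagram of the vertices of $\Gamma$ together with all the $V'_a$. It is an admissible $C$-polytope, and
$$Q(P)=\{w\in Q\mid D_iw_i-1\ge\varepsilon(\zeta_a-w_k)\text{ for all corner pairs }a=(i,k)\}.$$
We show that $f$ is INND w.r.t.\ $P$.

Let $\Delta'$ be an inner face of $P$, given by $w\in Q(P)$. Let $\Delta=\Delta_w$ be the corresponding, possibly empty, face of $\Gamma$, and let $\cA=\{a\mid V'_a\in\Delta'\}$. Then $\Delta'$ is the convex hull of $\Delta$ and the $V_a'$ with $a\in\cA$, and $f_{\Delta'}=f_\Delta$. Suppose that $q$ is a zero of $j(f_\Delta)$ with $\Delta'\cap H_q\ne\emptyset$. By Proposition \ref{probad} and Lemma \ref{lmzeta}(b), the face of a bad pair cannot be given by an element of $Q(P)$. Hence
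\begin{equation}\label{notbad}
\Delta\text{ is not inner, or }\Delta\cap H_q=\emptyset.
\end{equation}

{\em Step 1.} We find a solution $u$ of the linear system
\begin{equation}\label{system}
u\in Q,\qquad\Delta\subset\Delta_u,\qquad D_iu_i=1\ \text{ and }\ u_k\le\zeta_a\ \text{ for all }a=(i,k)\in\cA,
\end{equation}
such that $u_k<\zeta_a$ for at least one $a\in\cA$.

For $a\in\cA$ we have $\varepsilon(\zeta_a-w_k)=D_iw_i-1\ge0$. Let $\delta$ be the maximum of $\zeta_a-w_k$ over $\cA$, with $\delta=0$ if $\cA$ is empty.

If $\delta=0$, then $V_i\in\Delta$ for all $(i,k)\in\cA$. So $\Delta\cap H_q\ne\emptyset$, and $\Delta$ is not inner by \eqref{notbad}. Thus $k\notin I(\Delta)$ for some $(i,k)\in\cA$. We obtain $u$ by decreasing $w_k$ slightly.

If $\delta>0$, then $w$ violates \eqref{system} by at most $\varepsilon\delta\le\varepsilon\max_a\zeta_a$. There are only finitely many systems \eqref{system}, and they do not depend on $\varepsilon$. So for small $\varepsilon$ our system is solvable, by Farkas' lemma. By Hoffman's bound \cite{Hof52}, the distance of a point from the solution set of a solvable linear system is at most a constant times the violation. For small $\varepsilon$ there is thus a solution with $\|u-w\|_\infty<\delta$. It has $u_k<\zeta_a$ for any $a$ attaining $\delta$.

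{\em Step 2.} Replace $u$ by a minimal element of $Q$ below it. The properties from Step 1 persist, and $\Delta_u$ is now inner. Fix $a\in\cA$ with $u_k<\zeta_a$ and use the notation $x,z,y_1,y_2$ for it. By Lemma \ref{lmzeta}(a), $\Delta_u$ lies in a facet $G$ which is an $a$-corner.

Let $a'=(i',k')\in\cA$. Since $V_{i'}\in G$, the variable $x_{i'}$ is $x$ or $z$. Suppose that $x_{k'}$ is one of $y_1,y_2$, say $y_1$. By Lemma \ref{lmzeta}(c), $\Delta_u$ contains an $a'$-corner. A vertex of this corner with $\alpha_2>0$ also has $\alpha_1>0$ and $\alpha_z>0$, against Lemma \ref{lmshape}(a). So every $V'_{a'}$ with $a'\in\cA$ has exactly the $x$- and $z$-coordinates non-zero.

{\em Step 3.} As $\Delta'$ is inner, $\Delta$ therefore meets $T_1$ and $T_2$. By Lemma \ref{lmnozero}, $q_xq_z=0$. Hence no $V'_{a'}$ with $a'\in\cA$ lies in $H_q$, and so $\Delta\cap H_q\ne\emptyset$. By \eqref{notbad}, $\Delta$ is not inner. It involves $y_1$, $y_2$ and $z$, so it lies in $\{\alpha_x=0\}$. All its points then have $\alpha_z>0$, whence $q_z\ne0$. Since $f_\Delta$ does not depend on $x$, we may replace $q_x$ by $1$. This contradicts Lemma \ref{lmnozero}.
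\end{proof}

\section{Five and more variables}
It remains to show that the bound $n\le4$ is sharp over every $K$. Choose $c\in K\setminus\{0,1\}$ and integers $b,e,M$ such that, with $D=2b+1$,
\begin{equation}\label{param}
2\le e<D<M,\qquad b\,e\,D\,M\,(2be+1)\ne0\text{ in }K.
\end{equation}
For $(b,e)$ one can take $(3,3)$ if $p\in\{2,5\}$, $(2,4)$ if $p=3$, and $(1,2)$ in all other cases. Put $h=(x-y)^D$ and
$$f=h+zu(x-cy)+zv^e+vx^by^b+z^M+u^M\in K[x,y,z,u,v].$$

\begin{proposition}\label{proex}
The polynomial $f$ satisfies condition {\rm(iv)} of Theorem \ref{thmA}.
\end{proposition}
\begin{proof}
Suppose that some arc has no witness, and write $o(\cdot)$ for the order along it. If only $v$ is non-zero, then $z$ is a witness. So the least order $d$ of a monomial of $f$ is finite.

Let $A_x,A_y,B,C,Z,U,H_x,H_y$ be the coefficients of $t^d$ in
$$zux,\quad -czuy,\quad zv^e,\quad vx^by^b,\quad z^M,\quad u^M,\quad x\partial_xh,\quad y\partial_yh,$$
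and put $A=A_x+A_y$. Since there is no witness, the coefficient of $t^d$ in each of $u\partial_uf$, $z\partial_zf$, $v\partial_vf$, $x\partial_xf$ and $y\partial_yf$ vanishes:
\begin{gather*}
A+MU=0,\qquad A+B+MZ=0,\qquad eB+C=0,\\
H_x+A_x+bC=0,\qquad H_y+A_y+bC=0.
\end{gather*}
If $x=y=0$ on the arc, these equations show that no monomial has order $d$, which is absurd. So we may rescale all orders to have $\min(o(x),o(y))=1$. Then $d\le D$. We note that
\begin{equation}\label{ZU}
ZU\ne0\quad\text{implies}\quad d<D.
\end{equation}
Indeed, $zux$ or $zuy$ then has order $2d/M+1\ge d$, so $d\le M/(M-2)\le2$.

{\bf Case 1:} $o(x)\neq o(y)$, say $o(x)<o(y)$; the other case is symmetric. Then $H_y=A_y=0$, so $B=C=0$ and $-A=MU=MZ=H_x$. Some monomial has order $d$, so all these numbers are non-zero. But $H_x\ne0$ means $d=D$, against \eqref{ZU}.

{\bf Case 2:} $o(x)=o(y)=1$ and $d<D$. Then $A_x=A_y=-bC$. If $C=0$, no monomial has order $d$. So $B,C\ne0$, and $MZ=-(2be+1)B\ne0$. Thus $o(z)=d/M<1$ and $o(v)=d-D+1$. On the other hand, $B\neq0$ gives
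$$o(z)=d-e(d-D+1)=(D-e)+(e-1)(D-d)\ge1,$$
a contradiction.

{\bf Case 3:} $o(x)=o(y)=1$ and $d=D$. Suppose that $C\ne0$. Then $B\ne0$, $o(v)=1$ and $o(z)=D-e\ge1$. So $Z=0$ and $A=-B\ne0$. Hence $o(u)=e-1\ge1$ and $U=0$, against the first equation.

So $B=C=0$, and then $A=U=Z=0$ by \eqref{ZU}. In particular $o(v)>1$ and $o(u)>D/M$. Also $H_x+H_y=0$, so $x$ and $y$ have the same leading coefficient, and $o(x-cy)=1$.

Since $v$ is not a witness, the two terms of $\partial_vf=ezv^{e-1}+x^by^b$ have the same order. Thus $o(z)<D-e\le D-2$. Since $u$ is not a witness, the two terms of $\partial_uf=z(x-cy)+Mu^{M-1}$ have the same order. Thus
$$o(z)+1=(M-1)\,o(u)>D-D/M>D-1,$$
a contradiction.
\end{proof}

\begin{theorem}\label{thmC}
Let $n\ge5$ and let $K$ be any algebraically closed field. For large $m$ the convenient polynomial
$$F=f+v^m+x_6^M+\cdots+x_n^M$$
satisfies $\mu(F)=\mu_N(F)<\infty$, but is not INND w.r.t.\ any $C$-polytope.
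\end{theorem}
\begin{proof}
The polynomial $F-v^m$ satisfies Theorem \ref{thmA}(iv). Indeed, if $x_l\neq0$ on the arc for some $l\ge6$, then $l$ is a witness, and otherwise Proposition \ref{proex} applies. For large $m$, adding $v^m$ changes neither the Jacobian ideal nor, by Lemma \ref{lmconv}, the Newton number. So $\mu(F)=\mu_N(F)<\infty$.

Suppose that $F$ is INND, hence DNND, w.r.t.\ $P$. Choose a rational $\kappa$ with $D/M<\kappa<1$. Apply Lemma \ref{lmarc} to
$$x=ct,\qquad y=t,\qquad z=t^\kappa,\qquad\text{all other variables }0,$$
which becomes an arc after replacing $t$ by a power. We obtain $d$, $w$ and $j$ such that:
\begin{itemize}
\item $w_x,w_y\le1$ and $w_z\le\kappa$;
\item every monomial of $F$ has $w$-weight at least $d$, so in particular $d\le D$;
\item $\Delta=\Delta_{w/d}$ is inner, and $\ord\partial_jF=d-w_j$.
\end{itemize}
Along the arc, $\partial_xF$, $\partial_yF$ and $\partial_vF$ have order $D-1$, and $\partial_zF$ has order $(M-1)\kappa$. The other partial derivatives vanish.

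If $j=z$, then $d\le Mw_z=M(d-(M-1)\kappa)$. This gives $d\ge M\kappa>D$, which is impossible.

Next, $w_v=d-D+1$ is impossible, because the monomial $zv^e$ would give
$$w_z\ge d-e(d-D+1)=(D-e)+(e-1)(D-d)\ge1.$$
In particular $j\ne v$.

So $j$ is $x$ or $y$, and $d=w_j+D-1\le Dw_j$. It follows that $w_j=1$ and $d=D$, and then $w_x=w_y=1$. Thus $\Delta$ contains $\supp(h)$. It does not contain the exponent of $vx^by^b$, since $w_v\ne d-D+1=1$. Consequently
$$F_\Delta-h\in\langle z,u,v,x_6,\ldots,x_n\rangle^2 .$$
So $q=(1,1,0,\ldots,0)$ is a zero of $j(F_\Delta)$, while $\supp(h)\subset\Delta\cap H_q$. This contradicts INND.
\end{proof}

\begin{corollary}
Fix $K$ and $n$. The conditions ``$\mu(f)=\mu_N(f)<\infty$'' and ``$f$ is INND'' are equivalent for all $f\in\m\subset K[[x_1,\ldots,x_n]]$ if and only if $n\le4$. In characteristic zero, partial non-degeneracy implies INND if and only if $n\le4$.
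\end{corollary}
\begin{proof}
Combine Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.
\end{proof}

\begin{example}
Let $p=0$ or $p\ge7$. The simplest choice in \eqref{param}, with $c=-1$, gives
$$f=(x-y)^3+zu(x+y)+zv^2+xyv+z^4+u^4.$$
It has $\mu(f)=\mu_N(f)<\infty$ by Proposition \ref{proex}. The proof of Theorem \ref{thmC} does not use the term $v^m$ to exclude INND, so $f$ itself is not INND. The critical point $(1,1,0,0,0)$ found there does not affect DNND. Indeed, the cone over that face satisfies $\gamma_z\ge\gamma_u+\gamma_v/2$, so it contains no point with $\gamma_z=\gamma_u=\gamma_v=1$.
\end{example}

\end{document}
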